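# Stable Random Fields, Strong Mixing and Long Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how Rosenblatt's strong mixing condition is related to the ergodic theoretic structure of a stationary symmetric $\alpha$-stable ($0<\alpha<2$) random field. We first prove a stable counterpart of the Kolmogorov–Rozanov theorem: up to universal constants, the strong mixing coefficient equals the correlation created by a single jump. We then show that a nonincreasing bound $r(n)$ on the mixing coefficients forces the generating action to be dissipative if and only if $\sum r(n)/n<\infty$. When no rate is assumed, we identify all possible growth rates of the maxima, and obtain a Poisson limit and a large deviation theorem for the point process of block maxima.

## 1. Introduction

This paper compares two notions of short memory for stationary *symmetric $\alpha$-stable* (S$\alpha$S) random fields, $0<\alpha<2$. These are the fields $\mathbf X=\{X_t\}_{t\in\mathbb Z^d}$ whose law is shift invariant and whose finite linear combinations are S$\alpha$S; see Samorodnitsky and Taqqu (1994).

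The first notion is ergodic theoretic. By Rosiński (1995, 2000), $\mathbf X$ is generated by a nonsingular $\mathbb Z^d$-action. Following Samorodnitsky (2004), one associates dissipative actions with short memory and conservative actions with long memory. This dichotomy governs the maxima (Roy and Samorodnitsky (2008)), the point processes (Resnick and Samorodnitsky (2004), Roy (2010)) and their large deviations (Fasen and Roy (2016)). Fasen and Roy treat dissipative actions, and conservative actions that reduce to dissipative ones in a lower dimension.

The second notion is the strong mixing condition of Rosenblatt (1956), under which much of the limit theory of dependent sequences is developed; see Bradley (2005). For Gaussian sequences it is well understood. Kolmogorov and Rozanov (1960) reduced it to a correlation in the first chaos, which Helson and Sarason (1967) then characterized spectrally.

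For stable processes, the available criteria concern the much weaker property of mixing in the sense of ergodic theory (Maruyama (1970), Rosiński and Żak (1996)). That property is compatible with a conservative action (Rosiński and Samorodnitsky (1996)). For strong mixing there are sufficient conditions in special classes, such as linear processes (Gorodetskii (1977), Pham and Tran (1985)) and max-infinitely divisible fields (Dombry and Eyi-Minko (2012)). Dombry and Kabluchko (2018) conjectured that a $\beta$-mixing condition characterizes dissipativity of max-stable fields, and named the lack of lower bounds on mixing coefficients as the main obstacle. Their condition differs from Rosenblatt's, and we do not address that conjecture.

We prove three results, none of which assumes anything about the kernel or the action.

1. The strong mixing coefficient between any two parts of an S$\alpha$S field is comparable, with universal constants, to a one-jump correlation (Theorem 3.1). This gives a necessary and sufficient condition for strong mixing, and the exact asymptotics of the coefficients.
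2. A nonincreasing mixing rate $r(n)$ forces the action to be dissipative if and only if $\sum r(n)/n<\infty$ (Theorems 4.1 and 5.1). Thus the rate $(\log n)^{-1-\epsilon}$ already yields a mixed moving average representation, whereas the rate $(\log n)^{-1}$ does not.
3. The growth rates of maxima of strongly mixing S$\alpha$S fields are exactly $(n^dL(n))^{1/\alpha}$, with $L$ nonincreasing and slowly varying (Theorems 5.2 and 6.1).

Section 2 collects background material. The criterion for strong mixing is proved in Section 3. Sections 4 and 5 treat the dissipative and conservative sides of the transition, and Section 6 deals with point processes and large deviations.

We use the following notation. A *box* is a product of $d$ finite intervals of integers, and $Q_n=\{1,\dots,n\}^d$. Distances are taken in the supremum norm. We write $x_A=\{x_t\}_{t\in A}$ and $y^+=\max(y,0)$. A Poisson random measure with mean measure $\nu$ is denoted by $\mathrm{PRM}(\nu)$, and weak convergence by $\Rightarrow$. All functions are measurable, and $\mathbf X$ is not identically zero.

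## 2. Preliminaries

### 2.1. Stationary symmetric stable random fields

A stationary S$\alpha$S field can be represented in law as
$$X_t=\int_S f_t\,dM,\qquad f_t=\pm\Big(\frac{d\mu\circ\phi_t}{d\mu}\Big)^{1/\alpha}f\circ\phi_t .$$
Here $M$ is an S$\alpha$S random measure with control measure $\mu$, $\{\phi_t\}$ is a nonsingular action, the signs form a cocycle, and the supports of the $f_t$ cover $S$. The Hopf decomposition splits $S$ into two invariant sets. The dissipative part $\mathcal D$ is the union of the translates of a wandering set, and the conservative part $\mathcal C$ contains no wandering set of positive measure.

Let $\nu_\alpha$ be the symmetric measure on $\mathbb R\setminus\{0\}$ with $\nu_\alpha\{|y|>u\}=u^{-\alpha}$, and let $C_\alpha$ be the stable tail constant. The *Lévy measure* $\nu$ of $\mathbf X$ is the image of $C_\alpha\,\nu_\alpha\otimes\mu$ under $(y,s)\mapsto\{yf_t(s)\}_t$. It is $\sigma$-finite, symmetric and shift invariant, and
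$$\text{the image of }\nu\text{ under }x\mapsto\lambda^{1/\alpha}x\text{ is }\lambda\nu,\qquad\lambda>0.\tag{2.1}$$
With $\sum_i\delta_{x_i}\sim\mathrm{PRM}(\nu)$, we work with the version
$$X_t=\lim_{m\to\infty}\sum_i x_{i,t}\mathbf 1\{|x_{i,t}|>1/m\}\quad\text{a.s.}\tag{2.2}$$
The Hopf decomposition gives $\nu=\nu^{\mathcal C}+\nu^{\mathcal D}$. Define
$$b_n^\alpha=\nu\Big\{\max_{t\in Q_n}|x_t|>1\Big\},\qquad \ell(n)=n^{-d}b_n^\alpha .$$
Roy and Samorodnitsky (2008, Section 3 and Proposition 4.1) show that the action is dissipative exactly when $\mathbf X$ is a mixed moving average. They also show that $\ell(n)$ has a positive limit in the dissipative case and tends to zero in the conservative case. Since $\ell$ is additive in $\nu$,
$$\text{the action is conservative}\iff\ell(n)\to0.\tag{2.3}$$

### 2.2. Mixing coefficients

The strong mixing coefficient of two random elements is
$$\mathfrak a(U,V)=\sup_{A,B}|\mathbb P(U\in A,V\in B)-\mathbb P(U\in A)\mathbb P(V\in B)|=\tfrac14\sup_{|F|,|G|\le1}\operatorname{Cov}(F(U),G(V)).$$
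The maximal correlation $\rho(U,V)$ is the supremum of the correlations between bounded functions of $U$ and of $V$. Clearly $4\mathfrak a\le\rho$.

Let $\mathfrak a(n)$ and $\rho(n)$ be the suprema of $\mathfrak a(X_A,X_B)$ and $\rho(X_A,X_B)$ over boxes $A,B$ at distance at least $n$. Two such boxes are at distance at least $n$ in one of the coordinates. These are therefore the usual coefficients between coordinate half-spaces, or between past and future if $d=1$. The field is *strongly mixing* if $\mathfrak a(n)\to0$, and *$\rho$-mixing* if $\rho(n)\to0$.

### 2.3. The Fock space isometry and Grothendieck's theorem

Let $\eta\sim\mathrm{PRM}(\nu)$ on any $\sigma$-finite measure space. For a bounded function $f$ of $\eta$, put
$$T_kf(x_1,\dots,x_k)=\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}\,\mathbb Ef\Big(\eta+\sum_{i\in I}\delta_{x_i}\Big).$$
Theorem 1.1 of Last and Penrose (2011) gives
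$$\operatorname{Cov}(f(\eta),g(\eta))=\sum_{k\ge1}\frac1{k!}\int T_kf\,T_kg\,d\nu^{\otimes k}.\tag{2.4}$$

We use Grothendieck's theorem in its factorization form; see Pisier (2012). Suppose that a finite real matrix satisfies $|\sum b_{ij}u_iv_j|\le\kappa\|u\|_\infty\|v\|_\infty$ for all $u,v$. Then there are probability vectors $p,q$ such that
$$\Big|\sum b_{ij}u_iv_j\Big|\le K_G\,\kappa\,\|u\|_{L^2(p)}\|v\|_{L^2(q)}\quad\text{for all }u,v,\tag{2.5}$$
where $K_G<1.8$ is the real Grothendieck constant.

### 2.4. The Hult–Lindskog–Samorodnitsky convergence

Consider measures on the Radon point measures of a locally compact Polish space, finite outside each neighbourhood of the null measure. *HLS convergence* means convergence of the integrals of all bounded continuous functions vanishing near the null measure. By Theorem A.2 of Hult and Samorodnitsky (2010), it suffices to test the functions
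$$\xi\mapsto\big(1-e^{-(\xi(g_1)-\epsilon_1)^+}\big)\big(1-e^{-(\xi(g_2)-\epsilon_2)^+}\big),\tag{2.6}$$
where $\epsilon_1,\epsilon_2>0$ and $g_1,g_2\ge0$ are continuous with compact support.

## 3. A criterion for strong mixing

For arbitrary $A,B\subseteq\mathbb Z^d$, define the *one-jump correlation*
$$\kappa(A,B)=\sup_{|F|,|G|\le1}\int\big[\mathbb EF(X_A+x_A)-\mathbb EF(X_A)\big]\big[\mathbb EG(X_B+x_B)-\mathbb EG(X_B)\big]\,\nu(dx).$$
Each bracket uses only one of the two marginal laws. The dependence enters through a single jump $x$ added to both sides. Let $\kappa(n)$ be the supremum of $\kappa(A,B)$ over boxes at distance at least $n$.

**Theorem 3.1.** *For every S$\alpha$S random field, stationary or not, and all $A,B\subseteq\mathbb Z^d$,*
$$\tfrac1{68}\,\kappa(A,B)\le4\,\mathfrak a(X_A,X_B)\le10\,\kappa(A,B).$$
*If $\kappa(A,B)\le1/10$, then*
$$|4\,\mathfrak a(X_A,X_B)-\kappa(A,B)|\le17\,\kappa(A,B)^2 .$$
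*In particular, $\mathbf X$ is strongly mixing if and only if $\kappa(n)\to0$, and in that case $\mathfrak a(n)=\kappa(n)/4+O(\kappa(n)^2)$.*

This follows from a result about general Poisson processes. Let $\eta_\lambda\sim\mathrm{PRM}(\lambda\nu)$, $0<\lambda\le1$, on a $\sigma$-finite measure space $(\mathcal X,\nu)$. An *additive statistic* is a measurable map $U$ from point measures into a commutative semigroup with jointly measurable addition, such that $U(\xi+\xi')=U(\xi)+U(\xi')$. Its domain may be any measurable set that is closed under addition, contains every $\delta_x$, and contains each $\eta_\lambda$ almost surely. Examples are the sums (2.2), coordinatewise maxima, and images of the point process.

For two additive statistics $U,V$, put
$$\Delta^U_\lambda F(x)=\mathbb EF\big(U(\eta_\lambda)+U(\delta_x)\big)-\mathbb EF\big(U(\eta_\lambda)\big),\qquad B_\lambda(F,G)=\lambda\int\Delta_\lambda^UF\,\Delta_\lambda^VG\,d\nu,$$
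$$\kappa^*=\sup_{0<\lambda\le1}\ \sup_{|F|,|G|\le1}|B_\lambda(F,G)|,\qquad\mathfrak a^*=\sup_{0<\lambda\le1}\mathfrak a\big(U(\eta_\lambda),V(\eta_\lambda)\big).$$
By (2.4),
$$\lambda\int(\Delta^U_\lambda F)^2d\nu\le\operatorname{Var}F(U(\eta_\lambda)),\tag{3.1}$$
and hence $\kappa^*\le1$.

**Theorem 3.2.** *For any two additive statistics, $\kappa^*/68\le4\mathfrak a^*\le10\kappa^*$. If $\kappa^*\le1/10$, then $|4\mathfrak a^*-\kappa^*|\le17(\kappa^*)^2$.*

Both theorems are proved in Section 3.1. When the Poisson points themselves are observed, the criterion is completely explicit.

**Corollary 3.3.** *For $i=1,2$, let $\pi_i$ be a measurable map on a measurable set $\mathcal X_i\subseteq\mathcal X$ such that $\nu_i=\nu\circ\pi_i^{-1}$ is $\sigma$-finite, and let $N_i=\eta_1\circ\pi_i^{-1}$. Put*
$$\sigma=\sup\Big\{\int_{\mathcal X_1\cap\mathcal X_2}(g\circ\pi_1)(h\circ\pi_2)\,d\nu:\ 0\le g,h\le1,\ \nu_1(g^2)\le1,\ \nu_2(h^2)\le1\Big\}.$$
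*Then $\sigma/60\le\mathfrak a(N_1,N_2)\le10\sigma$.*

**Proof.** Take $U,V$ to be the two image maps. The function $\sqrt\lambda\,|\Delta_\lambda^UF|/2$ vanishes outside $\mathcal X_1$ and factors through $\pi_1$. By (3.1), it is admissible in the definition of $\sigma$. The same holds for $V$, so $\kappa^*\le4\sigma$, and Theorem 3.2 gives the upper bound.

For the lower bound we may take $g,h$ supported on sets of finite measure. Suppressing $\pi_1,\pi_2$, put $z=\int_{\mathcal X_1\cap\mathcal X_2}(e^{ig}-1)(e^{-ih}-1)\,d\nu$. Then
$$\mathbb Ee^{iN_1(g)-iN_2(h)}-\mathbb Ee^{iN_1(g)}\,\mathbb Ee^{-iN_2(h)}=\mathbb Ee^{iN_1(g)}\,\mathbb Ee^{-iN_2(h)}\,(e^z-1).$$
The left side has modulus at most $16\,\mathfrak a(N_1,N_2)$. Each expectation on the right has modulus at least $e^{-1/2}$, and
$$|e^z-1|\ge\operatorname{Re}z=\int4\sin\tfrac g2\,\sin\tfrac h2\,\cos\tfrac{g-h}2\,d\nu\ge0.8\int gh\,d\nu .$$
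Finally, $0.8/(16e)>1/60$. ∎

We shall also need the maximal correlation. Return to an S$\alpha$S field, and let $\mathcal H_A\subseteq L^2(\nu)$ consist of the functions $g(x_A)$ with $g(0)=0$. For bivariate stable vectors, the maximal correlation was computed by Chang and Chen (2024).

**Proposition 3.4.** *For finite $A,B$, the coefficient $\rho(X_A,X_B)$ is the supremum of $\int gh\,d\nu$ over $g\in\mathcal H_A$ and $h\in\mathcal H_B$ of norm at most one.*

**Proof.** Call the supremum $\varrho$; it is at most one. The $k$th kernels of $F(X_A)$ and $G(X_B)$ lie in $\mathcal H_A^{\otimes k}$ and $\mathcal H_B^{\otimes k}$. Their inner product is therefore at most $\varrho^k\le\varrho$ times the product of their norms. By (2.4) and the Cauchy–Schwarz inequality, $\rho\le\varrho$.

Conversely, $\lambda^{-1}\mathbb E\,u(\lambda^{1/\alpha}X_{A\cup B})\to\int u\,d\nu$ as $\lambda\to0$, for bounded continuous $u$ vanishing near zero (Sato (1999), Corollary 8.9). If $g,h$ are of this type and have norm one, the correlation of $g(\lambda^{1/\alpha}X_A)$ and $h(\lambda^{1/\alpha}X_B)$ thus tends to $\int gh\,d\nu$. Functions of this type are dense in $\mathcal H_A$ and $\mathcal H_B$. ∎

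**Remark 3.5.** (a) In contrast with the Gaussian case, $\kappa$ cannot be replaced by $\rho$ in Theorem 3.1. For i.i.d. S$\alpha$S variables $Z_i$, take $U=(Z_1+\epsilon Z_0,Z_2+\epsilon Z_0)$ and $V=(Z_3+\epsilon Z_0,Z_4+\epsilon Z_0)$. The functions $\mathbf 1\{x_1=x_2>1\}$ and $\mathbf 1\{x_3=x_4>1\}$ agree $\nu$-a.e., so $\rho(U,V)=1$. As $\epsilon\to0$, the law of $(U,V)$ tends to a product law in total variation, so $\mathfrak a(U,V)\to0$.

(b) For stationary fields with $d\ge2$, strong mixing and $\rho$-mixing are equivalent (Bradley (1993)). Proposition 3.4 then gives a criterion in terms of $\nu$ alone. For $d=1$, our criterion still involves the laws of the past and of the future, and we do not claim a closed formula in the kernel.

### 3.1. Proof of Theorems 3.1 and 3.2

The first term of (2.4) is $B_\lambda(F,G)$. To control the $k$th term, we split the Poisson process into $k$ independent copies and assign one added point to each. This identifies the term with a tensor power of $B_{\lambda/k}$, which Grothendieck's theorem allows us to bound. The same use of that theorem appears in direct product theorems for discrepancy; see Lee, Shraibman and Špalek (2008).

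**Lemma 3.6.** *Let $|F|,|G|\le1$ and $0<\lambda\le1$. Let $I_k$ be the $k$th term of (2.4) for $F(U(\eta_\lambda))$ and $G(V(\eta_\lambda))$. Then $|I_k|\le\frac13(5\kappa^*)^k$ for $k\ge2$.*

**Proof.** Put $\lambda'=\lambda/k$. Let $P$ and $P_x$ be the laws of $U(\eta_{\lambda'})$ and $U(\eta_{\lambda'})+U(\delta_x)$. For a $[-1,1]$-valued function $H$ of $k$ semigroup variables, define
$$\widehat H(x_1,\dots,x_k)=\int H\,d\big[(P_{x_1}-P)\otimes\cdots\otimes(P_{x_k}-P)\big].$$
Define $\widehat{H'}$ in the same way, using $V$. We claim that, in $L^2((\lambda'\nu)^{\otimes k})$,
$$\|\widehat H\|\le1,\qquad\|\widehat{H'}\|\le1,\qquad|\langle\widehat H,\widehat{H'}\rangle|\le(K_G\kappa^*)^k.\tag{3.2}$$

Suppose first that $H$ and $H'$ are step functions, constant on products of cells of finite partitions $\{E_i\}$ and $\{E_j'\}$. Then $\widehat H=(\Delta_{\lambda'}^U)^{\otimes k}H$. By (3.1), $\Delta^U_{\lambda'}$ is a contraction from $L^2(P)$ to $L^2(\lambda'\nu)$, which gives the norm bounds.

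The inner product in (3.2) is the $k$th tensor power of the matrix $b_{ij}=B_{\lambda'}(\mathbf 1_{E_i},\mathbf 1_{E_j'})$, evaluated at $H,H'$. This matrix satisfies the hypothesis of (2.5) with $\kappa=\kappa^*$. Since norms of Hilbert space operators multiply under tensor products,
$$|\langle\widehat H,\widehat{H'}\rangle|\le(K_G\kappa^*)^k\|H\|_{L^2(p^{\otimes k})}\|H'\|_{L^2(q^{\otimes k})}\le(K_G\kappa^*)^k .$$

If $H_m\to H$ pointwise and $|H_m|\le1$, then $\widehat H_m\to\widehat H$ pointwise. The norm bound passes to the limit by Fatou's lemma, and the convergence then also holds weakly in $L^2$. By the monotone class theorem, the smallest class that contains the $[-1,1]$-valued step functions and is closed under pointwise limits contains all measurable $[-1,1]$-valued functions. Applying this first to $H$ and then to $H'$ proves (3.2).

Now take $H(a_1,\dots,a_k)=F(a_1+\dots+a_k)$, and define $H'$ likewise from $G$. The sum of $k$ independent copies of $\eta_{\lambda'}$ has the law of $\eta_\lambda$. By additivity, $\widehat H=T_k(F\circ U)$ and $\widehat{H'}=T_k(G\circ V)$, the kernels being taken at intensity $\lambda\nu$. Hence
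$$|I_k|=\frac{k^k}{k!}\,|\langle\widehat H,\widehat{H'}\rangle|\le\frac{(eK_G\kappa^*)^k}{\sqrt{2\pi k}}\le\tfrac13(5\kappa^*)^k .\qquad∎$$

**Proof of Theorem 3.2.** For $0\le z\le1/10$ we have $\frac13\sum_{k\ge2}(5z)^k\le17z^2$. If $\kappa^*\le1/10$, Lemma 3.6 therefore gives
$$\big|\operatorname{Cov}\big(F(U(\eta_\lambda)),G(V(\eta_\lambda))\big)-B_\lambda(F,G)\big|\le17(\kappa^*)^2.$$
Taking suprema proves the second assertion, and also $4\mathfrak a^*\le10\kappa^*$. The latter inequality is trivial if $\kappa^*>1/10$.

For the lower bound, put $\theta=1/34$ and $F_\theta(a)=\mathbb EF(a+U(\eta_{(1-\theta)\lambda}))$. Define $G_\theta$ similarly. The kernels of $F_\theta\circ U$ at intensity $\theta\lambda\nu$ equal those of $F\circ U$ at intensity $\lambda\nu$. Thus
$$\operatorname{Cov}\big(F_\theta(U(\eta_{\theta\lambda})),G_\theta(V(\eta_{\theta\lambda}))\big)=\sum_{k\ge1}\theta^kI_k .$$
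Since $\kappa^*\le1$, it follows that
$$\theta\,|B_\lambda(F,G)|\le4\mathfrak a^*+17(\theta\kappa^*)^2\le4\mathfrak a^*+\theta\kappa^*/2 .$$
Taking the supremum gives $\kappa^*/68\le4\mathfrak a^*$. ∎

**Proof of Theorem 3.1.** Relations (2.1) and (2.2) do not require stationarity. Let $U,V$ be the sums (2.2), restricted to $A$ and $B$. By (2.1), $(U(\eta_\lambda),V(\eta_\lambda))$ has the law of $\lambda^{1/\alpha}(X_A,X_B)$, and
$$B_\lambda(F,G)=B_1\big(F(\lambda^{1/\alpha}\,\cdot),G(\lambda^{1/\alpha}\,\cdot)\big).$$
Hence $\mathfrak a^*=\mathfrak a(X_A,X_B)$ and $\kappa^*=\kappa(A,B)$, and Theorem 3.2 applies. ∎

The same scaling proves Theorem 3.1 for max-stable fields with unit Fréchet marginals, with coordinatewise maximum in place of addition.

## 4. The dissipative case

From now on $\mathbf X$ is stationary. For random fields one often lets the mixing bound depend on the sizes of the two sets, and we allow this. Let $\mathfrak a(k,m)$ be the supremum of $\mathfrak a(X_A,X_B)$ over boxes with side lengths at most $m$ and distance at least $k$. Put
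$$\omega(n)=\sup_{m\ge n}\ \min_{k\ge1}\Big\{\mathfrak a(k,3m)+\frac km\Big\}.$$
This sequence is nonincreasing, and $\omega(n)\le\mathfrak a(\lceil\sqrt n\,\rceil)+2/\sqrt n$. Strong mixing therefore implies $\omega(n)\to0$, and $\sum\mathfrak a(n)/n<\infty$ implies $\sum\omega(n)/n<\infty$. The last sum is also finite if $\mathfrak a(X_A,X_B)\le C(|A|+|B|)^p\operatorname{dist}(A,B)^{-q}$ with $q>pd\ge0$.

**Theorem 4.1.** *Let $\mathbf X$ be a stationary S$\alpha$S random field with*
$$\sum_{n\ge1}\frac{\mathfrak a(n)}n<\infty,\qquad\text{or, more generally,}\qquad\sum_{n\ge1}\frac{\omega(n)}n<\infty .$$
*Then $\mathbf X$ is generated by a dissipative action. Equivalently, it is a mixed moving average.*

In particular, the cluster Poisson limit of Roy (2010, Theorem 3.1) and the point process large deviations of Fasen and Roy (2016, Theorem 3.1) hold under this mixing condition alone.

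### 4.1. Proof of Theorem 4.1

We count exceedances of a high level through a Laplace exponent. Mixing shows that this exponent is almost multiplied by $2^d$ when the side of a cube is doubled. By (2.1), we may choose a different level at each scale while studying the same exponent. The relative losses turn out to be summable, which leaves no room for a conservative part. The dyadic scheme is modelled on Ibragimov's (1975) treatment of variances under $\rho$-mixing.

Fix $\epsilon>0$ and let $\psi(y)=\min\{1,(|y|-1)^+/\epsilon\}$. Constants in this subsection may depend on $\epsilon$, $\alpha$, $d$ and the law of $X_0$.

**Lemma 4.2.** *For $\lambda>0$, put $Z=\lambda^{1/\alpha}X_0$ and $z_i=\lambda^{1/\alpha}x_{i,0}$. There is $c_0$, independent of $\lambda$, such that*
$$\mathbb E\Big|\psi(Z)-\sum_i\psi(z_i)\Big|\le c_0\lambda^{3/2},\qquad\mathbb P\Big(\big||Z|-\max_i|z_i|\big|>\epsilon\Big)\le c_0\lambda^2 .$$

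**Proof.** The first quantity is $O(1+\lambda)$, so we may assume $\lambda\le1$. Fix $\tau>0$. Let $N$ count the $z_i$ with $|z_i|>\tau$, and let $Y$ be the sum of the others. Then $N$ and $Y$ are independent, $N$ is Poisson with mean $O(\lambda)$, and $\mathbb EY^2=O(\lambda)$.

Take $v=\tau^{-1}\log(1/\lambda)$. For $|z|\le\tau$ we have $\cosh(vz)-1\le(z/\tau)^2e^{v\tau}$. Hence $\log\mathbb Ee^{vY}\le\tau^{-2}\lambda^{-1}\mathbb EY^2=O(1)$, and $\mathbb P(|Y|>2\tau)=O(\lambda^2)$.

For the first estimate take $\tau=1/2$. The difference is at most $\mathbf 1\{|Y|>1\}$ if $N=0$, at most $|Y|/\epsilon$ if $N=1$, and at most $N$ if $N\ge2$. These cases contribute $O(\lambda^2)$, $O(\lambda^{3/2})$ and $O(\lambda^2)$.

For the second take $\tau=\epsilon/2$. The event in question is contained in $\{N\ge2\}\cup\{|Y|>\epsilon\}$. ∎

For $s>0$ and finite $A$, define
$$\Psi_s(A)=\int\Big(1-e^{-s\sum_{t\in A}\psi(x_t)}\Big)\nu(dx),\qquad\bar\psi=\int\psi(x_0)\,\nu(dx),$$
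$$\theta_s(n)=\frac{\Psi_s(Q_n)}{sn^d},\qquad e_s(n)=\frac{sn^d}{\Psi_s(Q_n)^{3/2}}=(sn^d)^{-1/2}\theta_s(n)^{-3/2}.$$
The set function $\Psi_s$ is increasing and shift invariant.

Moreover, $\theta_s$ is nonincreasing. To see this, build a box layer by layer in one direction, and let $S_j$ be the sum of $\psi(x_t)$ over layer $j$. By shift invariance, the $j$th increment of $\Psi_s$ is
$$\int e^{-s(S_{-1}+\dots+S_{1-j})}\big(1-e^{-sS_0}\big)\,d\nu,$$
which is nonincreasing in $j$. Thus $\Psi_s(A)/|A|$ is nonincreasing in each side length of a box $A$.

Let $L_A=\exp\{-s\sum_{t\in A}\psi(\lambda^{1/\alpha}X_t)\}$. Lemma 4.2, the Poisson Laplace functional and (2.1) give
$$|\mathbb EL_A-e^{-\lambda\Psi_s(A)}|\le c_0s|A|\lambda^{3/2}.$$
Let $A'$ be a translate of $A$ disjoint from it. Since $L_A,L_{A'}\in[0,1]$, their covariance is at most $\mathfrak a(X_A,X_{A'})$. Consequently,
$$e^{-\lambda\Psi_s(A\cup A')}\le e^{-2\lambda\Psi_s(A)}+\mathfrak a(X_A,X_{A'})+4c_0s|A|\lambda^{3/2}\qquad\text{for all }\lambda>0.\tag{4.1}$$

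**Lemma 4.3.** *There is $c_1\ge1$ such that, for all $s>0$ and $n\ge1$,*
$$\theta_s(2n)\ge\theta_s(n)\big(1-c_1\omega(n)-c_1e_s(n)\big).$$

**Proof.** We may assume $\omega(n)<1$. Choose $k$ with $\mathfrak a(k,3n)+k/n\le\omega(n)$; then $k<n$.

Let $A\supseteq Q_n$ be a box with sides at most $3n$, and let $A'$ be a translate at distance at least $k$. Take $\lambda=1/\Psi_s(A)$ in (4.1), and use $-\log(e^{-2}+y)\ge2-8y$ for $y\ge0$. This gives
$$\Psi_s(A\cup A')\ge2\Psi_s(A)(1-\zeta)^+,\qquad\zeta=4\omega(n)+16\cdot3^dc_0\,e_s(n).$$
Apply this in each direction in turn, translating by $n+k$ and enlarging that side from $n$ to $2n+k$. We obtain $\Psi_s(Q_{2n+k})\ge2^d((1-\zeta)^+)^d\,\Psi_s(Q_n)$. Therefore
$$\theta_s(2n)\ge\theta_s(2n+k)\ge(1-\omega(n))^d\big((1-\zeta)^+\big)^d\theta_s(n)\ge\big(1-d\omega(n)-d\zeta\big)\theta_s(n).\qquad∎$$

The next lemma starts the iteration and controls the error $e_s$ at all later scales.

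**Lemma 4.4.** *Suppose that $\omega(n)\to0$, and let $0<\delta\le1/20$. For every sufficiently large $n_0$ there is $s>0$ such that*
$$\theta_s(n_0)\ge(1-\delta)\bar\psi,\qquad c_1e_s(2^jn_0)\le\delta\,(5/6)^j\quad(j\ge0).$$

**Proof.** We first show that $R(t)=\int\psi(x_0)\psi(x_t)\,d\nu\to0$ as $\|t\|_\infty\to\infty$. For $t\ne0$,
$$2\Psi_1(\{0\})-\Psi_1(\{0,t\})=\int(1-e^{-\psi(x_0)})(1-e^{-\psi(x_t)})\,d\nu\ge R(t)/4 .$$
Also $\mathfrak a(X_0,X_t)\le\omega(\|t\|_\infty)$ once the right side is below one. Hence (4.1) gives $\limsup R(t)\le16c_0\lambda^{1/2}e^{2\lambda\bar\psi}$. Let $\lambda\to0$.

Choose $v$ with $c_1v^{-1/2}(\bar\psi/2)^{-3/2}\le\delta$, and put $s=vn_0^{-d}$. The inequality $1-e^{-y}\ge y-y^2/2$ yields
$$\theta_s(n_0)\ge\bar\psi-\frac v{2n_0^{2d}}\sum_{t,t'\in Q_{n_0}}R(t-t')=\bar\psi-o(1)\qquad(n_0\to\infty).$$
For large $n_0$ we thus have $\theta_s(n_0)\ge(1-\delta)\bar\psi$, $c_1e_s(n_0)\le\delta$ and $c_1\omega(n_0)\le\delta$.

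If $n\ge n_0$ and $c_1e_s(n)\le\delta$, Lemma 4.3 gives $\theta_s(2n)\ge0.9\,\theta_s(n)$. It follows that
$$e_s(2n)\le2^{-1/2}(0.9)^{-3/2}e_s(n)\le\tfrac56\,e_s(n).$$
Induction completes the proof. ∎

**Proof of Theorem 4.1.** Fix $0<\delta\le1/20$. Since $\omega$ is nonincreasing and $\sum\omega(n)/n<\infty$, we can choose $n_0$ in Lemma 4.4 so large that $c_1\sum_{j\ge0}\omega(2^jn_0)\le\delta$. Iterating Lemma 4.3, we get
$$\theta_s(2^jn_0)\ge(1-\delta)(1-\delta-6\delta)\bar\psi\ge(1-8\delta)\bar\psi\qquad\text{for all }j.$$
On the other hand, splitting $\nu$ into its two parts gives
$$\theta_s(n)\le\frac{\nu^{\mathcal C}\{\max_{Q_n}|x_t|>1\}}{sn^d}+\int\psi(x_0)\,d\nu^{\mathcal D}.$$
Here $s$ is fixed, so the first term tends to zero by (2.3). Thus $\int\psi(x_0)\,d\nu^{\mathcal C}\le8\delta\bar\psi$.

As $\delta$ is arbitrary, this integral vanishes, and $f=0$ a.e. on $\mathcal C$. Since $\mathcal C$ is invariant and the supports of the $f_t$ cover $S$, we conclude that $\mu(\mathcal C)=0$. ∎

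## 5. The conservative case

The condition in Theorem 4.1 cannot be weakened, even if strong mixing is replaced by $\rho$-mixing.

**Theorem 5.1.** *Let $d\ge1$ and $0<\alpha<2$. Let $r$ be any positive nonincreasing sequence with $\sum r(n)/n=\infty$. There is a stationary S$\alpha$S random field on $\mathbb Z^d$, generated by a conservative action, such that*
$$\mathfrak a(n)\le\rho(n)\le r(n)\qquad\text{for all }n\ge1.$$

Strong mixing therefore permits long memory. The next theorem says exactly how much.

**Theorem 5.2.** *(a) If $\mathbf X$ is strongly mixing, or more generally if $\omega(n)\to0$, then $\ell(n)=n^{-d}b_n^\alpha$ is nonincreasing and slowly varying.*

*(b) For every positive, nonincreasing, slowly varying sequence $L$, there is a $\rho$-mixing stationary S$\alpha$S field with $\ell(n)/L(n)\to1$.*

In particular, a field whose maxima scale $b_n^\alpha$ is regularly varying with index below $d$ is never strongly mixing.

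### 5.1. Proof of Theorems 5.1 and 5.2

We construct fields whose jumps are constant on a random set that occasionally doubles as the scale increases. Infinitely many doublings make the action conservative. A doubling at any given large scale is unlikely, and this keeps the maximal correlation small.

Fix $p_j\in[0,2/5]$, $j\ge1$. Define random finite sets $\Gamma_j\subset\mathbb Z$ recursively, starting from $\Gamma_0=\{0\}$. Take copies $\Gamma,\Gamma'$ of $\Gamma_{j-1}$ and variables $D,D'$ uniform on the integers in $[4^j,2\cdot4^j)$, all independent. Call $\Gamma-D$ the left branch and $\Gamma'+D'$ the right branch. Independently, let $\Gamma_j$ consist of both branches with probability $p_j$, and of either one alone with probability $(1-p_j)/2$ each.

By induction, $\Gamma_j\subset(-3\cdot4^j,3\cdot4^j)$, and $-\Gamma_j$ has the law of $\Gamma_j$. The left branch lies below $-4^{j-1}$ and the right branch lies above $4^{j-1}$. Put
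$$m_j=\prod_{i=1}^j(1+p_i),\qquad\mu_j=\frac1{m_j}\sum_{u\in\mathbb Z}\mathbb P(u+\Gamma_j\in\cdot\,),\qquad H_j(k)=\sum_{u\in\mathbb Z}\mathbb P\big((u+\Gamma_j)\cap[1,k]\ne\emptyset\big).$$
Each branch is present with probability $(1+p_j)/2$, so
$$k\le H_j(k)\le k+6\cdot4^j,\qquad H_j(k)\le(1+p_j)H_{j-1}(k).\tag{5.1}$$
An interval of at most $4^{j-1}$ integers cannot meet both branches. Hence $\mu_j$ and $\mu_{j-1}$ induce the same measure on the nonempty traces on such an interval.

Let $\mathbf X^{(J)}$ be the stationary S$\alpha$S field whose Lévy measure is the image of $\nu_\alpha\otimes\mu_J\otimes(\text{counting measure on }\mathbb Z^{d-1})$ under
$$(y,R,z)\mapsto y\,\mathbf 1_{R\times\{z\}}.$$
The coordinate $z$ is omitted if $d=1$. On a cube of side $n$, the law of $\mathbf X^{(J)}$ does not depend on $J$ once $4^J\ge n$. These eventual laws define a stationary S$\alpha$S field $\mathbf X$. For this field $\ell(n)=H_J(n)/(nm_J)$ whenever $4^J\ge n$. By (5.1),
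$$\frac1{m_J}\le\ell(n)\le\frac{1+6\cdot4^i/n}{m_i}\qquad(4^J\ge n,\ i\ge0).\tag{5.2}$$

**Lemma 5.3.** *There is an absolute constant $c_2$ such that this field satisfies $\rho(n)\le c_2\,\bar p(n)$, where $\bar p(n)=\sup\{p_j:6\cdot4^j>n\}$.*

**Proof.** Below, $C$ denotes absolute constants. Fix $J$ and $n$. Let $g$ be a function of $R\cap(-\infty,0]$ and $h$ a function of $R\cap[n,\infty)$, both vanishing on the empty set. We claim that
$$\int|gh|\,d\mu_J\le C\bar p(n)\,\|g\|_{L^2(\mu_J)}\|h\|_{L^2(\mu_J)}.\tag{5.3}$$
Let $-a$ be the last point of $R$ in $(-\infty,0]$. Let $T$ be its first point in $[n,\infty)$, with $T=\infty$ if there is none. We use Schur's test with the weight $W=((a+n)/T)^{1/2}$.

*Step 1: conditioning on the past.* Realize $\Gamma_J$ on a binary tree of depth $J$, with independent branch choices and displacements at the vertices. Its points correspond to the retained leaves, in left-to-right order. Fix $u\in\mathbb Z$ and a leaf $w$, and let $R=u+\Gamma_J$. Condition on the retention of $w$, on the displacements along its path, and on all branches to the left of that path. Suppose that this places $w$ at $-a\le0$.

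The points to the right of $w$ come from the right branches at the levels $j$ where the path turns left. Conditionally, these branches are independent. The one at level $j$ is absent with probability $(1-p_j)/(1+p_j)$. Otherwise it is a known translate of $\Gamma'+D'$, with $\Gamma'$ and $D'$ as in the construction.

The leaf $w$ is the last point of $R$ in $(-\infty,0]$ exactly when each of these branches avoids $(-\infty,0]$. Condition further on this product event, and write $\mathbb P_*$ for the resulting law. The trace $R\cap(-\infty,0]$ is now fixed. An absent branch avoids $(-\infty,0]$, so for $k\ge n$,
$$\mathbb P_*\big(\text{the branch at level }j\text{ meets }[k,2k)\big)\le\frac{2p_j}{1-p_j}\,4^{-j}H_{j-1}(k).\tag{5.4}$$
This probability is zero unless $6\cdot4^j>a+k$, because the branch and the point $-a$ lie in one translate of a copy of $\Gamma_j$.

*Step 2: summing over levels.* For $6\cdot4^j>k$ we have
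$$H_{j-1}(k)\le Ck\,(4^j/k)^{1/4}.$$
Indeed, choose $i$ with $4^i\le k<4^{i+1}$. If $j-1\le i$, then (5.1) gives $H_{j-1}(k)\le7k$. Otherwise it gives $H_{j-1}(k)\le7k\cdot4^{(j-1-i)/4}$, since $7/5<4^{1/4}$.

Summing (5.4) over $j$ with $6\cdot4^j>a+k$ yields
$$\mathbb P_*\big(R\cap[k,2k)\ne\emptyset\big)\le C\bar p(n)\Big(\frac k{a+k}\Big)^{3/4}.$$
Consequently,
$$\mathbb E_*T^{-1/2}\le C\bar p(n)\sum_{k=n,2n,4n,\dots}\frac{k^{1/4}}{(a+k)^{3/4}}\le C\bar p(n)\,(a+n)^{-1/2}.$$
The last bound follows by splitting the sum at $k=a+n$. Thus $\mathbb E_*W\le C\bar p(n)$.

*Step 3: Schur's test.* Removing the conditioning and summing over $u$ and $w$, we obtain
$$\int g^2W\,d\mu_J\le C\bar p(n)\int g^2\,d\mu_J.$$
The reflection $t\mapsto n-t$ preserves $\mu_J$ and exchanges $a+n$ with $T$. The same estimate therefore holds with $h$ and $W^{-1}$, on the set where both traces are nonempty. The Cauchy–Schwarz inequality on that set proves (5.3).

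Finally, let $A,B$ be boxes at distance at least $n$. Choose $J$ so that $\mathbf X$ and $\mathbf X^{(J)}$ agree in law on $A\cup B$. If the boxes are separated in a coordinate other than the first, no jump meets both, and $X_A,X_B$ are independent. Otherwise we may assume $A\subset\{t_1\le0\}$ and $B\subset\{t_1\ge n\}$. For elements of $\mathcal H_A$ and $\mathcal H_B$, apply (5.3) for each fixed $(y,z)$, and then the Cauchy–Schwarz inequality in $(y,z)$. Proposition 3.4 gives $\rho(X_A,X_B)\le C\bar p(n)$. ∎

**Proof of Theorem 5.1.** Take $p_j=c\,r(6\cdot4^j)$, where $0<c\le1/c_2$ and $c\,r(1)\le2/5$. Lemma 5.3 gives $\rho(n)\le r(n)$. Since $r$ is nonincreasing and $\sum r(n)/n=\infty$, we have $\sum p_j=\infty$, so $m_j\to\infty$. By (5.2), $\ell(n)\to0$. The action is conservative by (2.3). ∎

**Proof of Theorem 5.2.** (a) In the notation of Section 4.1, $\ell(n)=\lim_{s\to\infty}s\,\theta_s(n)$, so $\ell$ is nonincreasing. Also,
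$$(1-e^{-s})(1+\epsilon)^{-\alpha}b_n^\alpha\le\Psi_s(Q_n)\le b_n^\alpha.\tag{5.5}$$
Lemma 4.4 and the upper bound show that $n^db_n^{-3\alpha/2}\to0$ along a sequence $2^jn_0$. Since $b_n$ is nondecreasing, this holds along all integers. The lower bound then shows that $e_s(n)\to0$ for every fixed $s$ and $\epsilon$. Lemma 4.3 and (5.5) give
$$\liminf_{n\to\infty}\frac{\ell(2n)}{\ell(n)}\ge(1-e^{-s})(1+\epsilon)^{-\alpha}.$$
Letting $s\to\infty$ and $\epsilon\to0$, we get $\ell(2n)/\ell(n)\to1$. For a monotone sequence this implies slow variation.

(b) Take $p_j=\min\{2/5,\ L(4^{j-1})/L(4^j)-1\}$. Then $p_j\to0$, so the field is $\rho$-mixing by Lemma 5.3. For some $c>0$ and all large $j$, we have $m_j=c/L(4^j)$. Use (5.2) with $4^{J-1}<n\le4^J$ and $i=J-k$. Letting first $n\to\infty$ and then $k\to\infty$ gives $\ell(n)/L(n)\to1/c$. The field $c^{1/\alpha}\mathbf X$ has the required property. ∎

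## 6. Large deviation of the block maxima

We now apply Theorem 5.2 to the extremes of any field with $\omega(n)\to0$. A conservative action produces infinite clusters, so we record one point for each block.

Choose positive integers $q_n$ with $q_n/n\to0$ and $\ell(q_n)/\ell(n)\to1$. This is possible because $\ell$ is slowly varying. Put $k_n=\lfloor n/q_n\rfloor$ and $B_u=q_nu+Q_{q_n}$ for $u\in\{0,\dots,k_n-1\}^d$. For $\gamma_n>0$ define, on $[0,1]^d\times(0,\infty]$,
$$N_n=\sum_u\delta_{(u/k_n,\ \gamma_n^{-1}\max_{t\in B_u}|X_t|)},\qquad\Lambda(dt,dy)=dt\ \alpha y^{-\alpha-1}dy .$$

**Theorem 6.1.** *Let $\mathbf X$ be a stationary S$\alpha$S random field that is strongly mixing, or more generally satisfies $\omega(n)\to0$.*

*(a) If $\gamma_n=b_n$, then $N_n\Rightarrow\mathrm{PRM}(\Lambda)$.*

*(b) If $b_n/\gamma_n\to0$, then, in the HLS sense,*
$$\frac{\gamma_n^\alpha}{n^d\ell(n)}\,\mathbb P(N_n\in\cdot\,)\longrightarrow\Lambda\{z:\delta_z\in\cdot\,\}.$$

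### 6.1. Proof of Theorem 6.1

As in Resnick and Samorodnitsky (2004) and Fasen and Roy (2016), we replace each sum by its largest term. Slow variation then ensures that a large jump is essentially confined to one block.

Put $\pi_n=(b_n/\gamma_n)^\alpha$, which is bounded in both cases. Let $\Phi(\xi)=H(\xi(g_1),\xi(g_2))$, where $H$ is bounded and Lipschitz with $H(0,0)=0$, and $g_1,g_2\ge0$ are continuous with compact support. Choose $y_0>0$ such that both $g_i$ vanish for $y\le2y_0$. Let $N_n'$ be defined as $N_n$, with $\max_i|x_{i,t}|$ in place of $|X_t|$.

Call $x$ *active* in $B_u$ if $\max_{t\in B_u}|x_t|>y_0\gamma_n$. Let $h_n(x)$ count the blocks in which $x$ is active. Since $\ell(n)\le\ell(k_nq_n)\le\ell(q_n)$,
$$\int h_n\,d\nu=\frac{k_n^db_{q_n}^\alpha}{(y_0\gamma_n)^\alpha}=(1+o(1))\,y_0^{-\alpha}\pi_n,\qquad\int(h_n-1)^+d\nu=\frac{k_n^db_{q_n}^\alpha-b_{k_nq_n}^\alpha}{(y_0\gamma_n)^\alpha}=o(\pi_n).\tag{6.1}$$

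Fix $0<\epsilon<y_0$. By Lemma 4.2, the probability that $\big||X_t|-\max_i|x_{i,t}|\big|>\epsilon\gamma_n$ for some $t\in Q_n$ is
$$O(n^d\gamma_n^{-2\alpha})=O(\pi_n^2\,n^db_n^{-2\alpha})=o(\pi_n).$$
Outside this event, $|\Phi(N_n)-\Phi(N_n')|\le C\,w(\epsilon)\sum_ih_n(x_i)$. Here $C$ depends only on $H$, and $w$ is a common modulus of continuity of $g_1,g_2$ in $y$. Using (6.1) and letting $\epsilon\to0$, we obtain
$$\mathbb E\Phi(N_n)=\mathbb E\Phi(N_n')+o(\pi_n).$$

Map each $x_i$ that is active in exactly one block $B_u$ to $(u/k_n,\gamma_n^{-1}\max_{B_u}|x_{i,t}|)$. This produces a Poisson process $\Pi_n$ on $\{y>y_0\}$. By (6.1), its mean measure $\Lambda_n$ differs by $o(\pi_n)$ in total variation from
$$\Big(\frac{b_{q_n}}{\gamma_n}\Big)^\alpha\sum_u\delta_{u/k_n}(dt)\ \alpha y^{-\alpha-1}\mathbf 1\{y>y_0\}\,dy .$$
Hence $\Lambda_n/\pi_n\to\Lambda$ weakly on $\{y>y_0\}$.

On that set, $N_n'=\Pi_n$ unless one jump is active in two blocks or two jumps are active in one block. The first event has probability $o(\pi_n)$ by (6.1). The second has probability at most
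$$k_n^d\Big(\frac{b_{q_n}}{y_0\gamma_n}\Big)^{2\alpha}=O(\pi_n^2k_n^{-d})=o(\pi_n).$$
Therefore $\mathbb E\Phi(N_n)=\mathbb E\Phi(\Pi_n)+o(\pi_n)$.

In case (a) we have $\pi_n=1$, and the choice $\Phi(\xi)=1-e^{-\xi(g_1)}$ gives convergence of the Laplace functionals.

In case (b) we have $\pi_n\to0$ and $\mathbb E\Phi(\Pi_n)=\int\Phi(\delta_z)\,\Lambda_n(dz)+O(\pi_n^2)$. Thus
$$\pi_n^{-1}\,\mathbb E\Phi(N_n)\to\int\Phi(\delta_z)\,\Lambda(dz).$$
The functions (2.6) are all of the form $\Phi$, so the HLS convergence follows. ∎
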